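\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{maintheorem}{Main Theorem}
\newtheorem*{question*}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}{Condition}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\fac}{\operatorname{\mathsf{Fac}}}
\newcommand{\sttilt}{\operatorname{\mathsf{s\tau\text{-}tilt}}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{From nonzero paths to support $\tau$-tilting posets}
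\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G20; Secondary 06A06, 57M20.}
\keywords{support $\tau$-tilting poset, silting complex, schurian algebra, aspherical complex}

\begin{abstract}
Kase introduced a class $\Theta$ of basic algebras. He asked whether the algebras sharing the support $\tau$-tilting poset of a member of $\Theta$ are described by their quivers and nonzero paths. We prove that they are. The class $\Theta$ is defined by a cyclicity condition and a lattice condition. Without the lattice condition, we show that the description remains necessary, that it remains sufficient for at most five simple modules, and that it can fail for six. We also prove two results for arbitrary algebras: the poset determines the $\tau$-rigid pairs, and every two-term presilting complex is given by a forest.
\end{abstract}
\maketitle

\section{Introduction}
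The support $\tau$-tilting modules of Adachi, Iyama and Reiten \cite{AIR} form a poset $\sttilt\Lambda$ whose Hasse quiver records mutation. Following the reconstruction theorem of Happel and Unger for path algebras \cite{HU}, one would like to know how much of $\Lambda$ this poset remembers, and which algebras have the same poset.

\subsection*{Notation}
All algebras are basic and finite dimensional over an algebraically closed field $K$. We write $\Lambda=KQ/I$ with $I$ admissible, and $Q^\circ$ for $Q$ without its loops.
\begin{enumerate}[1.]
\item Paths are composed from left to right, and modules are finitely generated right modules. We put $P_i=e_i\Lambda$, so that $\Hom(P_j,P_i)=e_i\Lambda e_j$.
\item $|M|$ is the number of non-isomorphic indecomposable summands of $M$. A $\tau$-rigid pair $(M,P)$ is written $M\oplus P^-$.
\item For complexes $T=[T^{-1}\to T^0]$ and $S=[S^{-1}\to S^0]$ of projective modules, $\E(T,S)$ is the space of morphisms $T\to S[1]$ up to homotopy. It is the cokernel of
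\begin{equation}\label{eq:E}
\begin{aligned}
\Hom(T^0,S^0)\oplus\Hom(T^{-1},S^{-1})&\longrightarrow\Hom(T^{-1},S^0),\\
(h,h')&\longmapsto hd_T+d_Sh'.
\end{aligned}
\end{equation}
\item $\Lambda$ is {\bf schurian} if $\dim e_i\Lambda e_j\le1$ for all $i,j$.
\end{enumerate}

\subsection*{Aim of this paper}
Let $\T(\Gamma)$ be the class of algebras $\Lambda$ with $\sttilt\Lambda\simeq\sttilt\Gamma$. It was determined for tree quiver algebras by Aihara and Kase \cite{AK}, and for preprojective algebras of type $A$ by Kase \cite{K2}. In \cite{K}, Kase proposed a common generalization based on the following condition.

\begin{condition}\label{c1}
Each $e_i\Lambda e_j$ is cyclic, possibly zero, both as a left $e_i\Lambda e_i$-module and as a right $e_j\Lambda e_j$-module.
\end{condition}

For such $\Lambda$, let $J$ be the ideal generated by all $\rad(e_i\Lambda e_i)$ and put $\ov\Lambda=\Lambda/J$. Let $G(\Lambda)$ be the set of paths of $Q^\circ$ which are nonzero in $\ov\Lambda$. We write $\Lambda\sim\Gamma$ if both algebras satisfy Condition~\ref{c1} and an isomorphism of their quivers without loops maps $G(\Lambda)$ onto $G(\Gamma)$. Put $\T'(\Gamma)=\{\Lambda\mid\Lambda\sim\Gamma\}$.

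The class $\Theta$ consists of the algebras satisfying Condition~\ref{c1} and a lattice condition, recalled in Section~\ref{sec:second}. Kase proved $\T(\Gamma)\subset\T'(\Gamma)$ for $\Gamma\in\Theta$ and asked about the converse.

\begin{question*}[{\cite[Question 4.11]{K}}]
Is $\T(\Gamma)$ equal to $\T'(\Gamma)$ for every $\Gamma\in\Theta$?
\end{question*}

Besides the two families above, he obtained equality for Nakayama algebras, for generalized Brauer tree algebras and for $|\Gamma|\le3$. His general criterion \cite[Corollary 5.5]{K} has three further hypotheses: $\tau$-tilting finiteness, a tree shape for two-term presilting complexes, and the absence of parallel paths in $G(\Gamma)$. We answer the question in full.

Our first result removes the lattice hypothesis from \cite[Main Theorem 1]{K} and from the necessary condition \cite[Corollary 4.9]{K}.

\begin{maintheorem}\label{m1}
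For arbitrary algebras, a poset isomorphism $\sttilt\Lambda\simeq\sttilt\Gamma$ induces a bijection between basic $\tau$-rigid pairs which respects direct summands. Moreover, $\T(\Gamma)\subset\T'(\Gamma)$ for every $\Gamma$ satisfying Condition~\ref{c1}.
\end{maintheorem}

The second shows that the tree hypothesis always holds and that finiteness is not needed.

\begin{maintheorem}\label{m2}
Over any algebra, every two-term presilting complex is isomorphic to one whose coefficient graph is a forest. If $\Lambda$ satisfies Condition~\ref{c1}, then $-\otimes_\Lambda\ov\Lambda$ induces a poset isomorphism $\sttilt\Lambda\simeq\sttilt\ov\Lambda$.
\end{maintheorem}

It remains to compare schurian algebras which differ only in the scalars of their commutativity relations. For this we attach a $2$-complex $\X(\Gamma)$ to $G(\Gamma)$.

\begin{maintheorem}\label{m3}
Let $\Gamma$ satisfy Condition~\ref{c1}. If $\X(\Gamma)$ is aspherical, then $\T(\Gamma)=\T'(\Gamma)$, and the poset isomorphisms can be chosen to preserve $g$-vectors. This applies to every $\Gamma\in\Theta$, and whenever $\Gamma$ is $\tau$-tilting finite.
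\end{maintheorem}

One may now hope that Condition~\ref{c1} alone is enough. We determine exactly how many simple modules a counterexample needs.

\begin{maintheorem}\label{m4}
We have $\T(\Gamma)=\T'(\Gamma)$ for every $\Gamma$ satisfying Condition~\ref{c1} with $|\Gamma|\le5$. Equality fails for a schurian algebra with $|\Gamma|=6$.
\end{maintheorem}

We do not claim that asphericity is necessary for the equality.

Several of our tools come from earlier work.
\begin{itemize}
\item The recognition of $\tau$-rigid pairs by joins is in \cite{K} for lattices. See also Kaipel \cite{Kai} for finite lattices, and Asai and Pfeifer \cite{AP} for the lattice of all torsion classes.
\item The forest form is obtained by Belitski\u\i's algorithm \cite{Se}. That matrix reductions without parameters produce trees is a known principle \cite{CB,Se}, and Ringel's theorem on exceptional modules \cite{R} is the model for the statement.
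\item The passage to $\ov\Lambda$ resembles the reduction of Eisele, Janssens and Raedschelders \cite{EJR}, but $J$ need not be generated by central elements.
\item Excluding crowns in order to normalize scalars is familiar from the theory of multiplicative bases \cite{Bo,BGRS,ACMT}. Here oriented cycles and infinite representation type are allowed, and we normalize only on a covering.
\end{itemize}
All references to \cite{K} are to its arXiv version. We have not been able to consult the later papers of Kase cited in \cite[Section 1]{HLZ}.

\section{Preliminaries on support $\tau$-tilting posets}

\subsection{Basic properties}
We identify a basic support $\tau$-tilting module with its $\tau$-tilting pair, and use the following facts freely.

\begin{theorem}[\cite{AIR}]\label{air}
\begin{enumerate}[{\rm(1)}]
\item $M\mapsto\fac M$ is an isomorphism from $\sttilt\Lambda$ to the poset of functorially finite torsion classes. If $N$ is $\tau$-rigid, then $\fac N$ is such a class.
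\item Minimal projective presentations identify $\tau$-rigid pairs with two-term complexes $T$ satisfying $\E(T,T)=0$, the presilting ones. The elements of $\sttilt\Lambda$ correspond to the basic ones with $|\Lambda|$ summands, which are the maximal basic ones. For these, $T\ge S$ if and only if $\E(T,S)=0$.
\item A two-term presilting complex is determined by its $g$-vector $[T^0]-[T^{-1}]$.
\item Each indecomposable summand of $T\in\sttilt\Lambda$ can be exchanged in exactly one way. The resulting mutations are the neighbors of $T$ in the Hasse quiver.
\item $\sttilt\Lambda^{\rm op}$ is anti-isomorphic to $\sttilt\Lambda$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.1]{DIJ}}]\label{dij}
Let $M\in\sttilt\Lambda$ and let $\mathcal U\subsetneq\fac M$ be any torsion class. Then $M$ has a mutation $M'$ with $\mathcal U\subset\fac M'\subsetneq\fac M$.
\end{theorem}

For a basic $\tau$-rigid pair $X$, let $\sttilt_X\Lambda$ be the set of elements having $X$ as a summand.

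\begin{theorem}[\cite{J}]\label{jasso}
The poset $\sttilt_X\Lambda$ is isomorphic to $\sttilt\Lambda_X$ for an algebra $\Lambda_X$ with $|\Lambda|-|X|$ simple modules. In particular it has extreme elements $\min X$ and $\max X$. For an idempotent $e$, we have $\sttilt_{e\Lambda^-}\Lambda=\sttilt\Lambda/(e)$.
\end{theorem}

If $\min X\le T\le\max X$, then $\E(X,T)=0=\E(T,X)$, so $X$ is a summand of $T$. Thus $\sttilt_X\Lambda=[\min X,\max X]$.

The atoms of $\sttilt\Lambda$ are the modules $X_i=\Lambda/(1-e_i)$. The coatoms are the mutations $Z_i$ of $\Lambda$ at $P_i$. Since $\fac Z_i=\fac\bigoplus_{k\ne i}P_k$, we have
\begin{equation}\label{eq:atoms}
X_k\le Z_i\iff k\ne i.
\end{equation}

\subsection{Comparing two algebras}
Let $\Lambda$ and $\Gamma$ have the same vertex set. We write $\Lambda\approx\Gamma$ if their two-term presilting complexes have the same $g$-vectors and the resulting bijection $T\mapsto T'$ satisfies
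\[\E(T,S)=0\iff\E(T',S')=0.\]
In this case $T\oplus S$ is presilting exactly when $T'\oplus S'$ is, and then these two complexes correspond. So the bijection preserves indecomposable decompositions. By Theorem~\ref{air}, it gives a poset isomorphism $\sttilt\Lambda\simeq\sttilt\Gamma$ preserving the $g$-vectors of all summands.

\section{Poset isomorphisms and $\tau$-rigid pairs}
In this section the algebras are arbitrary. The point is that the joins used in \cite[Corollary 3.4]{K} exist even when the poset is not a lattice.

\begin{lemma}\label{join}
The sets $\sttilt_X\Lambda$ are exactly the intervals
\[[T,\;T\vee T_1\vee\dots\vee T_\ell],\]
where $T\in\sttilt\Lambda$ and $T_1,\dots,T_\ell$ $(\ell\ge0)$ are distinct elements covering $T$. All these joins exist, and $X$ is the largest common summand of $T,T_1,\dots,T_\ell$.
\end{lemma}
\begin{proof}
Given $X$, put $T=\min X$. Let $T_1,\dots,T_\ell$ be the mutations of $T$ at the summands outside $X$. These are the atoms of $\sttilt_X\Lambda$, and $X$ is the largest common summand of $T,T_1,\dots,T_\ell$.

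Let $U$ be any upper bound of $T,T_1,\dots,T_\ell$, and suppose $U\not\ge\max X$. Apply Theorem~\ref{dij} to $\fac U\cap\fac(\max X)\subsetneq\fac(\max X)$. We obtain a mutation $V<\max X$ with $V\ge T,T_1,\dots,T_\ell$. Then $V$ is a coatom of $\sttilt_X\Lambda$ above all of its atoms. This contradicts Theorem~\ref{jasso} and \eqref{eq:atoms}. Hence $\max X$ is the join.

Conversely, given $T,T_1,\dots,T_\ell$, let $X$ be their largest common summand. The neighbors of $T$ in the interval $\sttilt_X\Lambda$ are $T_1,\dots,T_\ell$. None of them is below $T$, so $T=\min X$ by Theorem~\ref{dij}. The first part now applies.
\end{proof}

\begin{theorem}\label{pairs}
Let $\rho:\sttilt\Lambda\to\sttilt\Gamma$ be a poset isomorphism, and define $\sigma$ by $\rho(X_i)=X_{\sigma(i)}$.
\begin{enumerate}[{\rm(1)}]
\item There is a bijection $\wt\rho$ between basic $\tau$-rigid pairs with $\rho(\sttilt_X\Lambda)=\sttilt_{\wt\rho(X)}\Gamma$. It extends $\rho$, and it preserves and reflects the relation of being a summand.
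\item $\wt\rho(P_i^-)=P_{\sigma(i)}^-$, and $\supp\wt\rho(M)=\sigma(\supp M)$ for indecomposable $\tau$-rigid modules $M$.
\item Let $e=\sum_{v\in V}e_v$, $e'=\sum_{v\in V}e_{\sigma(v)}$ and $i\notin V$. Then $\wt\rho(e_i(\Lambda/(e)))=e_{\sigma(i)}(\Gamma/(e'))$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{join} describes the sets $\sttilt_X\Lambda$ in terms of the order alone. It also shows that $X$ is a summand of $Y$ if and only if $\sttilt_Y\Lambda\subset\sttilt_X\Lambda$. This proves (1).

The pair $P_i^-$ is the only indecomposable summand of the minimum element which does not occur in $X_i$. Also, $i\notin\supp M$ if and only if $M\oplus P_i^-$ is a $\tau$-rigid pair. This proves (2).

By (1) and (2), $\rho$ maps $\sttilt\Lambda/(e)$ onto $\sttilt\Gamma/(e')$. By \eqref{eq:atoms}, the former interval has a unique coatom which is not above $X_i$. The module $e_i(\Lambda/(e))$ is the only indecomposable summand of its maximum which does not occur in this coatom. This proves (3).
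\end{proof}

\begin{corollary}
If the Hasse quiver of $\sttilt\Lambda$ is connected, then $\rho$ is determined by $\sigma$.
\end{corollary}
\begin{proof}
Let $\rho$ be an automorphism with $\sigma=\mathrm{id}$. Then $\wt\rho$ fixes all summands of the minimum element. If it fixes all summands of $T$, it fixes all summands of each mutation of $T$, by Theorem~\ref{air}(4). Hence $\rho=\mathrm{id}$.
\end{proof}
The $\tau$-tilting finite case is \cite[Corollary 3.9]{K}.

\section{The two conditions}

\subsection{The cyclicity condition}
\begin{lemma}\label{ideal}
If $e_i\Lambda e_j\ne0$ is cyclic on both sides, then
\[J_{ij}:=e_i\Lambda e_j\rad(e_j\Lambda e_j)=\rad(e_i\Lambda e_i)\,e_i\Lambda e_j\]
has codimension one, and every element outside $J_{ij}$ generates $e_i\Lambda e_j$ on both sides. If $\Lambda$ satisfies Condition~\ref{c1}, then $e_iJe_j=J_{ij}$, and $\ov\Lambda$ is schurian with quiver $Q^\circ$.
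\end{lemma}
\begin{proof}
The two products are the unique maximal right submodule and the unique maximal left submodule. Each is a sub-bimodule of codimension one, so they coincide.

Under Condition~\ref{c1}, put $J_{ij}=0$ when $e_i\Lambda e_j=0$. The first description shows that $\bigoplus J_{ij}$ is a left ideal, and the second that it is a right ideal. Hence it equals $J$. Finally, $J_{ij}\subset\rad^2\Lambda$ for $i\ne j$.
\end{proof}

By this lemma and \cite[Lemma 4.4]{K}, our definitions of Condition~\ref{c1}, $G(\Lambda)$ and $\sim$ agree with those of \cite{K}.

Call a triple $(i,j,k)$ {\bf composable} if $e_i\ov\Lambda e_j\ov\Lambda e_k\ne0$. Equivalently, some path in $G(\Lambda)$ from $i$ to $k$ visits $j$. Conversely, the composable triples determine $Q^\circ$ and $G(\Lambda)$:
\begin{itemize}
\item For $i\ne j$, there is an arrow $i\to j$ exactly when $(i,i,j)$ is composable and no $(i,k,j)$ with $k\notin\{i,j\}$ is.
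\item A path $x_0\to\dots\to x_m$ of $Q^\circ$ is in $G(\Lambda)$ exactly when all $(x_0,x_{t-1},x_t)$ are composable.
\end{itemize}

The next proof extends the argument of \cite[Lemma 3.11]{K} from arrows to arbitrary pairs of vertices. It completes the proof of Main Theorem~\ref{m1}.

\begin{theorem}\label{necessary}
In the setting of Theorem~\ref{pairs}, suppose that $\Gamma$ satisfies Condition~\ref{c1}. Then so does $\Lambda$, and $\sigma$ realizes $\Lambda\sim\Gamma$.
\end{theorem}
\begin{proof}
For $i\ne j$, consider the $\tau$-rigid module $N_{ij}=e_i(\Lambda/(e_j))$. Let $x_1,\dots,x_r$ be a minimal set of generators of the right $e_j\Lambda e_j$-module $e_i\Lambda e_j$. They define a minimal projective presentation $P_j^r\to P_i$ of $N_{ij}$. By \eqref{eq:E}, $P_i\oplus N_{ij}$ is $\tau$-rigid if and only if the map
\[e_i\Lambda e_i\to(e_i\Lambda e_j)^r,\qquad h\mapsto(hx_1,\dots,hx_r)\]
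is surjective. This is impossible for $r\ge2$, because $hx_1=x_1$ forces $h$ to be a unit, and then $hx_2\ne0$. Together with Lemma~\ref{ideal}, this shows that $P_i\oplus N_{ij}$ is $\tau$-rigid if and only if $e_i\Lambda e_j$ is cyclic on both sides. By Theorem~\ref{pairs}, Condition~\ref{c1} passes from $\Gamma$ to $\Lambda$.

For distinct $i,j,k$, the triple $(i,j,k)$ is composable if and only if $e_i\Lambda e_j\Lambda e_k=e_i\Lambda e_k\ne0$. This means that $k\in\supp P_i\setminus\supp N_{ij}$. The triples $(i,i,k)$ and $(i,k,k)$ are composable if and only if $k\in\supp P_i$. The triple $(i,j,i)$ is never composable for $j\ne i$. By Theorem~\ref{pairs}, $\sigma$ preserves all these data.
\end{proof}

\subsection{The lattice condition}\label{sec:second}
Partition $Q_0$ into the vertex sets of connected full subquivers $Q^1,\dots,Q^\ell$, with corresponding idempotents $e^1,\dots,e^\ell$. We call this a {\bf tree partition} if contracting each $Q^a$ to a point gives a quiver whose underlying graph is a tree.

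\begin{condition}\label{c2}
There is a tree partition such that $\sttilt\Lambda/(1-e^a-e^b)$ is a lattice for all $a\ne b$. If $\ell=1$, we require that $\sttilt\Lambda$ be a lattice.
\end{condition}

The clause for $\ell=1$ is implicit in \cite[Remark 4.5 and Corollary 4.9]{K}. Without it the condition would be empty for connected algebras, and Theorem~\ref{six} would answer the question negatively.

The class $\Theta$ consists of the algebras satisfying both conditions. An interval of a lattice is a lattice. So Condition~\ref{c2} implies that each $\sttilt\Lambda/(1-e^a)$ is a lattice, and we use nothing more.

\section{Forest forms and reduction to the minimal factor algebra}

\subsection{Forest forms}
Let $\Lambda$ be arbitrary. Fix a basis $b_1,\dots,b_r$ of $\rad\Lambda$ such that each $b_k$ lies in some $e_i\Lambda e_j$, and $b_k,\dots,b_r$ span an ideal for every $k$. Such a basis is obtained by refining the radical filtration.

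Let $P=\bigoplus_{p\in R}P_{v(p)}$ and $P'=\bigoplus_{q\in C}P_{v(q)}$. The {\bf coefficient graph} of a radical morphism $f:P'\to P$ has vertex set $R\sqcup C$. It has one edge between $p$ and $q$ for each $b_k$ occurring in the entry $f_{pq}$.

\begin{theorem}\label{forest}
Every two-term presilting complex is isomorphic to a complex $[P'\xrightarrow{f}P]$ such that all nonzero coefficients of $f$ are $1$ and the coefficient graph is a forest.
\end{theorem}
\begin{proof}
Represent the complex by a radical morphism $y:P'\to P$. The space $V$ of radical morphisms $P'\to P$ is a bimodule over $H=\End(P)\times\End(P')$, where the first factor acts on the left and the second on the right. Put $[h,u]=hu-uh$. Since the complex is presilting, $[H,y]=V$. For a unit $g\in H$, the morphism $gyg^{-1}$ defines an isomorphic complex.

Write $H=H_0\oplus\rad H$, where the entries of matrices in $H_0$ are scalar multiples of the $e_i$. Let $\ov h$ be the component of $h$ in $H_0$. If all entries of $u$ lie in $Kb_k$, then
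\begin{equation}\label{eq:level}
hu\equiv\ov hu,\qquad uh\equiv u\ov h
\end{equation}
modulo matrices involving only $b_{k+1},\dots,b_r$.

A {\bf stage} consists of the following data.
\begin{enumerate}[(i)]
\item A partition of $R$ and of $C$ into ordered sets, called strips, on each of which $v$ is constant, together with a total order on the set of strips. For strips $\xi\subset R$ and $\eta\subset C$, the block $V(\xi,\eta,k)\subset V$ consists of the matrices supported on $\xi\times\eta$ with entries in $Kb_k$.
\item A forest $\Delta$ whose vertices are the strips, such that all strips in a component $c$ have the same size $n_c$. Each edge joins some $\xi\subset R$ to some $\eta\subset C$ and is assigned a nonzero block $V(\xi,\eta,k)$. Let $f$ be the sum, over the edges, of $b_k$ times the identity matrix in the assigned block.
\item A subalgebra $F=D\oplus N$ of $H$. Here $D=\prod_cM_{n_c}(K)\subset H_0$, each factor acting by the same matrix on all strips of $c$. The space $N$ is an ideal of $F$, and $\ov n_{\xi\eta}=0$ for $n\in N$ unless $\xi<\eta$.
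\item A sum of blocks $U$, and a conjugate of the original morphism, again called $y$, such that
\[FU+UF\subset U,\qquad y-f\in U,\qquad [F,y]=U.\]
\end{enumerate}
In any stage, $N$ is nilpotent, $[D,f]=0$ and $[F,f]\subset U$.

To start, take the fibers of $v$ in $R$ and in $C$ as strips, in any order. Take no edges, $D=H_0$, $N=\rad H$ and $U=V$. If $U=0$ in some stage, then $y=f$. Its coefficient graph is a disjoint union of copies of components of $\Delta$, and we are done. So it suffices to pass from a stage with $U\ne0$ to one with smaller $U$.

Choose a nonzero block $W=V(\xi,\eta,k)\subset U$ with $k$ minimal, then $\xi$ maximal, then $\eta$ minimal. Let $U'$ be the sum of the other blocks of $U$. By \eqref{eq:level} and (iii), we have $NU+UN\subset U'$. In particular, $U'$ is an $F$-bimodule. Write $y\equiv f+x$ modulo $U'$, with $x\in W$.

In both cases below we find a unit $g\in F$ and an element $f'\in f+W$ such that $y'=gyg^{-1}$ lies in $f'+U'$. We then put
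\[F'=\{h\in F\mid[h,f']\in U'\}.\]
This is a subalgebra, because $[-,f']$ is a derivation. We have $[F,y']=U$, and $[h,y']\equiv[h,f']$ modulo $U'$ for $h\in F$. Hence $[F',y']=U'$, so (iv) holds. It remains to check (i)--(iii).

The map $\delta:N\to U/U'\cong W$, $n\mapsto[n,f]$, is a homomorphism of $D$-bimodules. Since $W$ is a simple $D$-bimodule, $\delta$ is surjective or zero.

\emph{Case 1: $\delta$ is surjective.} Choose $n$ with $\delta(n)=-x$, and put $g=1+n$. Then
\[gy-fg=(y-f)+[n,f]+n(y-f)\in U'.\]
So we may take $f'=f$. We get $F'=D\oplus\ker\delta$, and we keep the strips and the forest.

\emph{Case 2: $\delta=0$.} Now $[F,y]=U$ gives $[D,x]=W$. Let $c$ and $c'$ be the components containing $\xi$ and $\eta$. If $c=c'$, then all elements of $[D,x]$ have trace zero, a contradiction. Hence $c\ne c'$.

The matrix $x$ has maximal rank $m=\min(n_c,n_{c'})$. Otherwise there are nonzero vectors $\lambda,\mu$ with $\lambda x=0$ and $x\mu=0$, and then $\lambda[D,x]\mu=0$. Conjugation by units of $D$ fixes $f$. So we may assume that $x$ is $b_k$ times
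\[\begin{pmatrix}I_m\\0\end{pmatrix}\ \text{ if }n_c\ge n_{c'},\qquad
\begin{pmatrix}0&I_m\end{pmatrix}\ \text{ if }n_c<n_{c'}.\]
Put $f'=f+x$. Then $F'=D_x\oplus N$, where $D_x$ consists of the elements $s\in D$ satisfying, respectively,
\[s_c=\begin{pmatrix}s_{c'}&*\\0&*\end{pmatrix},\qquad
s_{c'}=\begin{pmatrix}*&*\\0&s_c\end{pmatrix}.\]
If $n_c\ne n_{c'}$, split each strip of the component with larger strips into two consecutive strips, according to this matrix. That component is thereby replaced by two copies of itself. In either case, $x$ is the identity on a new edge joining two different components whose strips have size $m$. So the new graph is a forest. The diagonal part of $D_x$ is the new $D$, and its upper right corner together with $N$ is the new $N$. These data satisfy (i)--(iii).
\end{proof}

\subsection{Reduction}
Let $\Lambda$ satisfy Condition~\ref{c1}, and write $\ov T=T\otimes_\Lambda\ov\Lambda$. The next lemma is a short form of the propagation argument in \cite[Lemma 5.7]{K}.

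\begin{lemma}\label{nak}
Let $T$ and $S$ be two-term complexes. Suppose that the nonzero entries of $d_T$ lie outside $J$ and form the edges of a forest. Then $\E(T,S)=0$ if and only if $\E(\ov T,\ov S)=0$.
\end{lemma}
\begin{proof}
Let $\mathfrak r$ be the space of diagonal chain endomorphisms of $T$ with entries in the radical. It acts nilpotently on $\E(T,S)$ from the right.

If $g\in e_i\Lambda e_j$ is a nonzero entry of $d_T$, then $g\rad(e_j\Lambda e_j)=\rad(e_i\Lambda e_i)g$ by Lemma~\ref{ideal}. So we can extend along the edges of the forest: every radical endomorphism $l$ of one of the given summands of $T^{-1}$ is a component of an element of $\mathfrak r$.

The space $\E(\ov T,\ov S)$ is the quotient of $\E(T,S)$ by the classes of matrices with entries in $J$. By Lemma~\ref{ideal}, such a matrix is a sum of matrices with a single entry $ul$, where $l$ is as above. Its class therefore lies in $\E(T,S)\mathfrak r$. Thus $\E(\ov T,\ov S)=0$ implies $\E(T,S)=\E(T,S)\mathfrak r$, and so $\E(T,S)=0$. The converse is clear.
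\end{proof}

\begin{theorem}\label{reduction}
If $\Lambda$ satisfies Condition~\ref{c1}, then $\Lambda\approx\ov\Lambda$ via $T\mapsto\ov T$.
\end{theorem}
\begin{proof}
Put a two-term presilting complex over $\ov\Lambda$ in the form of Theorem~\ref{forest}. Lift its entries to $\Lambda$, lifting zero to zero. The lift is presilting by Lemma~\ref{nak}. Conversely, if $T$ is presilting over $\Lambda$, then so is $\ov T$. By Theorem~\ref{air}(3), $T$ is isomorphic to the lift of $\ov T$ just constructed. Now apply Lemma~\ref{nak} to pairs of such lifts.
\end{proof}

This proves Main Theorem~\ref{m2}.

Now let $A$ be schurian. A {\bf shape} is a finite bipartite forest $\Delta$ on $R\sqcup C$ with labels $v(t)\in Q_0$, such that $e_{v(p)}(\rad A)e_{v(q)}\ne0$ for each edge between $p\in R$ and $q\in C$. A {\bf realization} of $\Delta$ is a two-term complex, with terms given by the labels, whose nonzero entries are exactly at the edges.

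Since $\Delta$ is a forest, any two realizations become equal after rescaling rows and columns. So $\E_A(\Delta,\Delta')$ is well defined up to isomorphism. By Theorem~\ref{forest}, every two-term presilting complex realizes a shape. We obtain the following criterion.

\begin{corollary}\label{shapes}
Let $A$ and $B$ be schurian, with the same quiver and with $G(A)=G(B)$. If
\[\E_A(\Delta,\Delta')=0\iff\E_B(\Delta,\Delta')=0\]
for all shapes $\Delta,\Delta'$, then $A\approx B$.
\end{corollary}

\section{An answer to the question for $\Theta$}
Throughout this section $\Gamma=KQ/I$ satisfies Condition~\ref{c1}. We put $A=\ov\Gamma$ and $G=G(\Gamma)$.

\subsection{A $2$-complex}
For a vertex $x$, put $\Pi^+(x)=\{y\ne x\mid e_xAe_y\ne0\}$, and write $y\le z$ if $(x,y,z)$ is composable. This is a partial order, since $A$ is schurian. Let $\Pi^-(x)$ be the corresponding poset for $A^{\rm op}$.

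For $y\in\Pi^+(x)$, put $\Pi(x,y)=\{z\in\Pi^+(x)\mid z<y\}$. In this poset, $z\le z'$ means $e_xAe_zAe_{z'}Ae_y\ne0$, so it is merely reversed on passing to $A^{\rm op}$. Taking interior vertices identifies the paths in $G$ from $x$ to $y$ with the maximal chains of $\Pi(x,y)$.

Whenever $\Pi(x,y)$ has $r\ge2$ connected components, choose paths $p_1,\dots,p_r\in G$ from $x$ to $y$, one through each component. Attach $2$-cells to the graph $Q^\circ$ along $p_1p_k^{-1}$ for $2\le k\le r$. We call $x$ the source and $y$ the sink of these cells. The resulting complex is $\X(\Gamma)$; any fixed set of choices will do. It is {\bf aspherical} if $\pi_2$ of each component vanishes.

\begin{lemma}\label{moves}
Two paths in $G$ from $x$ to $y$ are connected, within $G$, by moves which replace one side of a $2$-cell by the other side.
\end{lemma}
\begin{proof}
Parallel paths in $G$ are proportional in $A$, so such moves preserve $G$. We use induction on the size of $\Pi(x,y)$. If it is empty, there is only one path. If two paths share an interior vertex $z$, apply the induction hypothesis to $\Pi(x,z)$ and $\Pi(z,y)$. Any two comparable elements lie on a common path, so all paths through one component are connected by moves. The cells with source $x$ and sink $y$ connect the components.
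\end{proof}

\begin{theorem}\label{cover}
If $\X(\Gamma)$ is aspherical and $\Lambda\sim\Gamma$, then $\Lambda\approx\Gamma$ under the given identification of vertices.
\end{theorem}
\begin{proof}
By Theorem~\ref{reduction}, it suffices to compare $A$ with $B=\ov\Lambda$. We may assume that $Q$ is connected. We use covering techniques as in \cite{BG}.

Let $\pi:\wt\X\to\X(\Gamma)$ be the universal cover. Define a category $\wt A$ whose objects are the vertices of $\wt\X$. Put $\wt A(x,y)=e_{\pi x}Ae_{\pi y}$ if some path in $G$ lifts to a path from $x$ to $y$, and $\wt A(x,y)=0$ otherwise. Multiplication is that of $A$. By Lemma~\ref{moves}, parallel paths in $G$ are homotopic. Hence
\begin{equation}\label{eq:cover}
e_{\pi x}Ae_{\pi y}=\bigoplus_\gamma\wt A(x,\gamma y),
\end{equation}
where $\gamma$ runs over the deck transformations. Define $\wt B$ in the same way.

For a cell with sides $p,p'$, write $p=ap'$ in $A$ and $p=bp'$ in $B$, with $a,b\in K^\times$. The ratios $a/b$ lift to a $2$-cocycle on $\wt\X$. Since $H_1(\wt\X)=0$ and $H_2(\wt\X)=\pi_2(\wt\X)=0$, we have $H^2(\wt\X,K^\times)=0$. So there is a function $t$ from the arrows of $\wt\X$ to $K^\times$, extended multiplicatively to paths, with $t(\wt p)/t(\wt p')=a/b$ on every lifted cell.

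Send a lifted path $\wt w$, viewed in $\wt A$, to $t(\wt w)\wt w$ in $\wt B$. This respects the relation given by each cell. By Lemma~\ref{moves}, it respects every relation between parallel nonzero paths. Since the same paths vanish in $A$ and $B$, we obtain an isomorphism $\wt A\cong\wt B$ which is the identity on objects.

Let $\Delta,\Delta'$ be shapes. They are forests, so their labels can be lifted to give shapes $\wt\Delta,\wt\Delta'$ over $\wt A$, and these are also shapes over $\wt B$. By \eqref{eq:cover}, the map \eqref{eq:E} is a direct sum indexed by $\gamma$. Thus
\[\E_A(\Delta,\Delta')\cong\bigoplus_\gamma\E_{\wt A}(\gamma\wt\Delta,\wt\Delta'),\]
and likewise for $B$. The isomorphism $\wt A\cong\wt B$ carries realizations of a shape to realizations of the same shape. Hence corresponding summands have equal dimensions, and Corollary~\ref{shapes} applies.
\end{proof}

\subsection{Crowns}
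A {\bf crown} in a poset is a set of distinct elements $b_1,c_1,\dots,b_m,c_m$, with $m\ge2$, whose only strict relations are $b_k<c_k$ and $b_k<c_{k+1}$. Indices are read modulo $m$. We call $\Gamma$ {\bf crown-free} if no $\Pi^\pm(x)$ contains a crown.

We use Gersten's weight test, in a case which goes back to Sieradski \cite{Si}. Recall that the edges of the link of a vertex are the corners of $2$-cells at that vertex.

\begin{theorem}[{\cite[Theorem 4.7]{Ge}}]\label{weight}
Assign real weights to the corners of a combinatorial $2$-complex. Suppose that each cell with $q$ corners has total weight at most $q-2$, and that each nontrivial reduced cycle in a vertex link has weight at least $2$. Then the complex is aspherical.
\end{theorem}

\begin{proposition}\label{aspherical}
If $\Gamma$ is crown-free, then $\X(\Gamma)$ is aspherical.
\end{proposition}
\begin{proof}
Give weight $0$ to the source corner and the sink corner of each cell, and weight $1$ to the other corners. The condition on cells holds.

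In the link of $x$, the corners of weight $1$ are those joining an incoming arrow to an outgoing arrow. A cycle uses an even number of them. So it suffices to show that the source corners at $x$ form a forest, and that the sink corners do too. By duality we treat only the source corners. They form a graph $L$ on the arrows starting at $x$, which we identify with the minimal elements of $\Pi^+(x)$.

Suppose that $L$ contains a simple cycle. Among the sinks of the cells occurring in it, choose $y$ maximal in $\Pi^+(x)$. The edges of $L$ with sink $y$ form a star whose vertices lie in different components of $\Pi(x,y)$. The rest of the cycle joins two distinct vertices of this star. Each of its edges joins two minimal elements lying below some $y'\not\ge y$. Thus two different components of $\Pi(x,y)$ are joined by a path in the comparability graph of $\{z\in\Pi^+(x)\mid z\not\ge y\}$.

Choose a shortest path $z_0,\dots,z_s$ with this property. It has no chords, and $s\ge2$. Its interior vertices lie outside $\Pi(x,y)$, so they are incomparable with $y$. Hence $y,z_0,\dots,z_s$ is a chordless cycle of length at least four in the comparability graph. By transitivity its comparisons alternate. So it is a crown, a contradiction.
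\end{proof}

The next proof adapts the way in which tubes obstruct the lattice property for path algebras \cite{IRTT}.

\begin{proposition}\label{lattice}
If $\sttilt\Gamma$ is a lattice, then $\Gamma$ is crown-free.
\end{proposition}
\begin{proof}
By Theorem~\ref{reduction}, $\sttilt A$ is a lattice. By duality, it suffices to exclude a crown $\{b_k,c_k\}$ in $\Pi^+(x)$. Let $e$ be the sum of its idempotents, and put $B=eAe$. The annihilator of the $B$-module $e_xAe$ is the sum of the spaces $e_zAe_{z'}$ with $z\not\le z'$ in the crown. So the corresponding factor algebra $H$ of $B$ is the path algebra of the quiver with arrows
\[\alpha_k:b_k\to c_k,\qquad\beta_k:b_k\to c_{k+1}.\]

Put $f_k=e-e_{b_k}-e_{c_k}$, and define
\[N_k=e_{b_k}(A/(f_k)),\qquad R_k=N_ke=e_{b_k}(B/(f_k)).\]
Then $N_k$ is $\tau$-rigid and $R_k\otimes_BeA\cong N_k$. The module $R_k$ has dimension at most two, and it maps onto the two-dimensional $H$-module given by $\alpha_k$. So it equals that module.

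Let $\mathcal U$ be the smallest torsion class containing all $N_k$. Let $U\in\sttilt A$ be the join of the elements corresponding to the classes $\fac N_k$. Then $\mathcal U\subset\fac U$. If this inclusion were strict, Theorem~\ref{dij} would give a smaller upper bound. Hence $\mathcal U=\fac U$. As $U\in\mathcal U$, it has a filtration, say of length $d$, whose factors are quotients of the $N_k$. Consequently $Ue$ has a filtration of length $d$ whose factors are quotients of the $R_k$.

For $n\ge1$, let $Y_n$ be the $H$-module with basis $u_t,v_t$ $(1\le t\le n)$, where $u_t$ is at $b_t$, $v_t$ is at $c_t$, and
\[u_t\alpha_t=v_t,\qquad u_t\beta_t=v_{t+1},\qquad v_{n+1}=0.\]
The submodule $\langle u_n,v_n\rangle$ is isomorphic to $R_n$, with quotient $Y_{n-1}$. Since $-\otimes_BeA$ is right exact, induction gives $Y_n\otimes_BeA\in\mathcal U$. Multiplying by $e$, we get $Y_n\in\fac(Ue)$ for all $n$.

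On the other hand, a homomorphism $R_k\to Y_n$ sends the generator to an element at $b_k$ killed by $\beta_k$. Such an element is a multiple of $u_n$, so the image lies in $\langle u_n,v_n\rangle$. By induction along the filtration, every homomorphism $Ue\to Y_n$ has image in $\langle u_t,v_t\mid t>n-d\rangle$. For $n>d$, this contradicts $Y_n\in\fac(Ue)$.
\end{proof}

\subsection{A proof of Main Theorem~\ref{m3}}
If $\X(\Gamma)$ is aspherical, the assertion follows from Theorems~\ref{necessary} and~\ref{cover}. If $\Gamma$ is $\tau$-tilting finite, then $\sttilt\Gamma$ is a lattice \cite{IRTT}. So $\X(\Gamma)$ is aspherical by Propositions~\ref{lattice} and~\ref{aspherical}.

Let $\Gamma\in\Theta$, with a tree partition as in Condition~\ref{c2}, and put $\Gamma^a=\Gamma/(1-e^a)$. A path which leaves $Q^a$ never returns to it. Hence $\Gamma^a\cong e^a\Gamma e^a$, and for $x,y\in Q^a_0$ the poset $\Pi(x,y)$ is the same for $\Gamma$ and for $\Gamma^a$.

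If $x$ and $y$ lie in different parts, all paths from $x$ to $y$ contain a common connecting arrow. Then $\Pi(x,y)$ is empty or connected, and contributes no cell. Thus $\X(\Gamma)$ consists of the complexes $\X(\Gamma^a)$, joined by edges in the pattern of a tree.

Each $\Gamma^a$ satisfies Condition~\ref{c1}, and each $\sttilt\Gamma^a$ is a lattice. So each $\X(\Gamma^a)$ is aspherical by Propositions~\ref{lattice} and~\ref{aspherical}. Hence $\X(\Gamma)$ is aspherical.\qed

\begin{remark}
If $G(\Gamma)$ contains no two distinct parallel paths, then $\X(\Gamma)$ is a graph. So \cite[Corollary 5.5]{K} holds without \cite[Assumption 5.3]{K}.
\end{remark}

\section{$5$-point and $6$-point algebras}
The two theorems of this section prove Main Theorem~\ref{m4}.

\begin{theorem}
If $\Gamma$ satisfies Condition~\ref{c1} and $|\Gamma|\le5$, then $\T(\Gamma)=\T'(\Gamma)$.
\end{theorem}
\begin{proof}
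Put $A=\ov\Gamma$. By Theorems~\ref{necessary} and~\ref{reduction} and Corollary~\ref{shapes}, it suffices to show that the vanishing of $\E_A(\Delta,\Delta')$ depends only on the shapes and the composable triples.

Let $V$ be the set of labels of $\Delta'$ in degree $0$, and let $W$ be the set of labels of $\Delta$ in degree $-1$. If $V\cap W\ne\emptyset$, then $\E_A(\Delta,\Delta')\ne0$, since the image of \eqref{eq:E} consists of radical morphisms. Otherwise one of $V,W$ has at most two elements. Applying $\Hom_A(-,A)$ if necessary, we may assume that this is $V$.

We claim that the nonzero spaces $e_iAe_j$ have generators $w_{ij}$, with $w_{ii}=e_i$, such that
\begin{equation}\label{eq:normal}
w_{az}w_{zz'}=w_{az'}\quad\text{whenever $a\in V$, $z'\notin V$ and $(a,z,z')$ is composable.}
\end{equation}
Granting this, realize both shapes with entries $w_{ij}$. The map \eqref{eq:E} involves only products $w_{az}w_{zz'}$ with $a\in V$ and $z'\in W$. Its matrix is therefore a $0$-$1$ matrix determined by the shapes and the composable triples, as required.

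If $V$ has at most one element $a$, choose the $w_{az}$ arbitrarily and use \eqref{eq:normal} to define the $w_{zz'}$ which occur in it.

Let $V=\{a,a'\}$, and choose $w_{aa'}$ and $w_{a'a}$ arbitrarily where they are defined. Put $\Omega=\Pi^+(a)\cap\Pi^+(a')$, with the intersection of the two orders. We look for isomorphisms $\varphi_z:e_{a'}Ae_z\to e_aAe_z$, for $z\in\Omega$, which commute with right multiplication by $e_zAe_{z'}$ whenever $z\le z'$ in $\Omega$.

For $z\le z'$ in $\Omega$, this right multiplication is bijective on both lines. So $(a,a',z)$ is composable if and only if $(a,a',z')$ is, and likewise with $a$ and $a'$ exchanged. The triples $(a,a',z)$ and $(a',a,z)$ are not both composable, since $e_aAe_{a'}Ae_a=0$. We define $\varphi_z$ on each component of $\Omega$ as follows.
\begin{itemize}
\item If $(a,a',z)$ is composable, take left multiplication by $w_{aa'}$.
\item If $(a',a,z)$ is composable, take the inverse of left multiplication by $w_{a'a}$.
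\item Otherwise, choose one $\varphi_z$ and transport it along the Hasse diagram. This diagram is a forest, because $\Omega$ has at most three elements.
\end{itemize}

Now choose $w_{az}$ and $w_{a'z}$ for $z\notin V$, subject to $w_{az}=\varphi_z(w_{a'z})$ for $z\in\Omega$. Then \eqref{eq:normal} holds for $z\in V$. For $z\notin V$, use it to define $w_{zz'}$. If both $a$ and $a'$ give a definition, then $z\le z'$ in $\Omega$, and the two definitions agree by the property of $\varphi$. Choose the remaining generators arbitrarily. This proves the claim.
\end{proof}

Let $Q$ have vertices $a_i,b_j,c_k$ and arrows $\alpha_{ij}:a_i\to b_j$ and $\beta_{jk}:b_j\to c_k$, where $i,j,k\in\{1,2\}$. For $\lambda\in K^\times$, let $O_\lambda$ be given by the relations
\[\alpha_{i1}\beta_{1k}=\lambda_{ik}\,\alpha_{i2}\beta_{2k},\qquad
\lambda_{11}=\lambda_{12}=\lambda_{21}=1,\quad\lambda_{22}=\lambda.\]
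Each $O_\lambda$ is schurian and all of its paths are nonzero. Thus $O_\lambda\sim O_1$. The complex $\X(O_\lambda)$ is a $2$-sphere.

\begin{theorem}\label{six}
If $\lambda\ne1$, then $\sttilt O_\lambda\not\simeq\sttilt O_1$. In particular, $\T(O_1)\subsetneq\T'(O_1)$.
\end{theorem}
\begin{proof}
For the moment let $\lambda$ be arbitrary. The only indecomposable summand of the atom $X_{b_1}$ which does not occur in the minimum element is
\[T=[P_{c_1}\oplus P_{c_2}\xrightarrow{(\beta_{11}\ \beta_{12})}P_{b_1}].\]
The only indecomposable summand of the coatom $Z_{b_2}$ which does not occur in the maximum element is the cone of the minimal left approximation of $P_{b_2}$ by the other projectives \cite{AI}. This is
\[S=[P_{b_2}\xrightarrow{(\alpha_{12}\ \alpha_{22})^{\rm t}}P_{a_1}\oplus P_{a_2}].\]

We have $\E(S,T)=0$, since $\Hom(P_{b_2},P_{b_1})=0$. In the bases $\alpha_{i1}$, $\beta_{2k}$ and $\alpha_{i2}\beta_{2k}$, the map \eqref{eq:E} for $\E(T,S)$ is
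\[K^4\to K^4,\qquad(h_1,h_2,h_1',h_2')\mapsto(\lambda_{ik}h_i+h_k')_{i,k}.\]
Its kernel is given by $h_1=h_2=-h_1'=-h_2'$ and $(\lambda-1)h_1=0$. Therefore $T\oplus S$ is presilting if and only if $\lambda\ne1$.

Suppose that $\lambda\ne1$ and that $\rho:\sttilt O_\lambda\to\sttilt O_1$ is an isomorphism. By Theorem~\ref{necessary}, $\sigma$ is an automorphism of $Q$, so it permutes $b_1$ and $b_2$. Exchanging these two vertices is an automorphism of $O_1$, so we may assume that $\sigma$ fixes both. Then $\rho$ preserves $X_{b_1}$, and it preserves $Z_{b_2}$ by \eqref{eq:atoms}.

By Theorem~\ref{pairs}, $\wt\rho$ sends the complexes $T,S$ over $O_\lambda$ to the complexes $T,S$ over $O_1$. The first two are summands of a common element of the poset, and the last two are not. This is a contradiction.
\end{proof}

\end{document}
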